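\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\sA}{\mathscr{A}}\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}\newcommand{\sW}{\mathscr{W}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\Bp}{\mathbf{B}_+}\newcommand{\map}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Sym}{Sym}
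\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{On distributions with nef anti-canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sD$ be a holomorphic distribution, integrable or not, on a complex projective manifold, with $-K_\sD$ nef. We show that if $\sD$ is regular or has a compact leaf, then the foliation generated by $\sD$ is the pull-back of a foliation with numerically trivial canonical class under a locally constant fibration with rationally connected fibers. This removes the integrability hypothesis from theorems of Druel and Ou. In particular, the Cao--H\"oring decomposition holds for every projective manifold carrying a bracket generating subbundle with nef determinant.
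\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A projective manifold with nef anti-canonical bundle has a very rigid shape. By theorems of Cao \cite{Cao} and Cao--H\"oring \cite{CH}, it is a locally constant fibration in rationally connected manifolds over a manifold with $c_1=0$. Here $f\colon X\to Y$ is called \emph{locally constant} with fiber $F$ if $X\cong(\widetilde Y\times F)/\pi_1(Y)$ over $Y$ for some representation $\pi_1(Y)\to\textup{Aut}(F)$. One may ask how much of this survives when only a subbundle of $T_X$ has nef determinant.

For integrable subbundles the answer is known. Let $0\neq\sF\subsetneq T_X$ be a foliation which is regular or has a compact leaf. Extending a theorem of Miyaoka \cite{Miy}, Druel showed in \cite[Theorem 1.1]{Dru} that $-K_\sF$ is never both nef and big. When $-K_\sF$ is nef, Iwai \cite{Iwa} obtained the bound $\kappa(X,-K_\sF)\le\rk\sF$. Ou \cite[Theorem 1.1]{Ou} then proved that $\sF$ is the pull-back of a foliation with numerically trivial canonical class under a locally trivial fibration with rationally connected fibers; the semi-positive case is due to Druel \cite{Dru2}. These proofs apply the positivity of relative canonical bundles to the algebraic part of $\sF$, so they need integrability from the start. The contact structure on $\bP^{2m+1}$ shows that Druel's statement cannot hold verbatim without it, as observed in \cite{Dru}.

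The aim of this paper is to treat arbitrary distributions. Given a distribution $\sD\subset T_X$, let $\Lie(\sD)\subset T_X$ be the subsheaf generated by $\sD$ and its iterated brackets. Its saturation is the \emph{foliation generated by} $\sD$. Let $\Sigma$ be the locus where $\sD$ or $\Lie(\sD)$ is not a subbundle of $T_X$. We call $\sD$ \emph{regular} if $\Sigma=\emptyset$, and a \emph{leaf} of $\sD$ is a leaf of $\Lie(\sD)$ in $X\setminus\Sigma$. For foliations, these words have their usual meaning.

\begin{thm}\label{thm:main}
Let $\sD$ be a distribution on a complex projective manifold $X$ with $-K_\sD$ nef, and let $\sF$ be the foliation generated by $\sD$. Assume that $\sD$ is regular or has a compact leaf. Then there are a locally constant fibration $f\colon X\to Y$ onto a projective manifold, with rationally connected fiber $F$, and a foliation $\sG$ on $Y$ such that
\begin{enumerate}
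\item $\sF=f^{-1}\sG$,
\item $K_\sG\equiv0$, and
\item the numerical dimensions satisfy $\nu(-K_\sD)=\nu({-K_\sD}_{|F})$.
\end{enumerate}
\end{thm}

Nothing is assumed on $K_\sF$. The case $\sD=\sF$ is Ou's theorem, which we do not use. The next corollary contains the theorem of Druel and the bound of Iwai.

\begin{cor}\label{cor:nu}
In the setting of Theorem \ref{thm:main}, we have $\kappa(X,-K_\sD)\le\nu(-K_\sD)\le\rk\sF$. If $\nu(-K_\sD)=\rk\sF$, then $\sF$ is induced by a locally constant fibration with rationally connected fibers. In particular, $-K_\sD$ is not big unless $\sF=T_X$.
\end{cor}

At the opposite extreme from foliations lie the \emph{bracket generating} distributions, those with $\Lie(\sD)=T_X$. For $\sD=T_X$, the following is the theorem of \cite{CH}.

\begin{cor}\label{cor:CH}
Let $X$ be a complex projective manifold whose tangent bundle has a bracket generating subbundle with nef determinant. Then $X$ is a locally constant fibration with rationally connected fiber $F$ over a projective manifold $Y$ with $K_Y\equiv0$. The universal cover of $X$ is the product of $F$, an affine space, and simply connected Calabi--Yau and irreducible symplectic manifolds. The group $\pi_1(X)$ is virtually abelian.
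\end{cor}

Unlike a foliation, $\sD$ itself need not be a pull-back.

\begin{exmp}
Let $N$ be a very ample divisor on a projective manifold $F$ of positive dimension, with $-K_F-N$ nef. Let $s_1,\dots,s_m$ be a basis of $H^0(F,N)$, and let $dt_1,\dots,dt_m$ be a basis of $1$-forms on an abelian variety $A$. The kernel $\sD$ of $\sum s_i\,dt_i$ is a corank one subbundle of $T_{A\times F}$, and $-K_\sD$ is the pull-back of $-K_F-N$. It is bracket generating because $|N|$ is an immersion.
\end{exmp}

The condition on $\Lie(\sD)$ cannot be dropped, even if both $\sD$ and $\sF$ are subbundles.

\begin{exmp}
View $\mathbb F_1\to\bP^1$ as the compactification of the total space of $\sO_{\bP^1}(1)$. Let $u$ be the Euler field, and let $v$ be the field of translations by a nonzero section, so that $[u,v]=-v$. Let $\partial_1,\partial_2$ be a basis of vector fields on an abelian surface $A$. On $X=A\times\mathbb F_1$, the fields $\partial_1+u$ and $\partial_2+v$ span a trivial subbundle $\sD$, and $\sF=T_{X/\bP^1}$. Conditions (1) and (2) would force $f$ to be the projection to $A\times\bP^1$. This map is not locally constant, since $\mathbb F_1\not\cong\bP^1\times\bP^1$. Here $\Lie(\sD)$ fails to be a subbundle where $v$ vanishes.
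\end{exmp}

The main point in the proof of Theorem \ref{thm:main} is the following substitute for the weak positivity theorem. The rational quotient is described in Lemma \ref{lem:quotient}.

\begin{thm}\label{thm:base}
Under the assumptions of Theorem \ref{thm:main}, let $\phi\colon X\map Y$ be the rational quotient of $\sF$. Let $M\in\textup{N}^1(X)_\bR$ be a big class which is ample on a general fiber of $\phi$. Then the augmented base locus $\Bp(M)$ is disjoint from a general fiber.
\end{thm}

We prove it by intersection theory on spaces of jets tangent to $\sD$, in the sense of Green--Griffiths \cite{GG} and Demailly \cite{Dem}. The device of taking jets on an affine cone, where a jet with no high order terms is a rational curve, appears in the characteristic zero proof of the Miyaoka--Mori criterion by Dong, Gao, Guo, Sun, Wu and Xie \cite{DGG}. We need three further ingredients: distributions with singularities, a boundary divisor, and polarizations which are big but not nef. Our bookkeeping by successive cuts is modelled on the theory of heights (see \cite{Zha}). The final passage from numerically flat direct images to local constancy follows \cite{Cao,CH,CCM,Ou}.

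Section 2 collects facts on distributions and base loci. Section 3 introduces jets and heights, and Section 4 contains the key inequality. In Section 5 we deduce Theorem \ref{thm:base} and a semistability property of $\sF$. Section 6 deals with direct images. Theorem \ref{thm:main} and its corollaries are proved in Section 7.

\medskip

Throughout, $X$ is a complex projective manifold of dimension $n$, and $H$ is an ample divisor such that $\Omega^1_X(H)$ is globally generated.

\section{Recollection: Distributions and base loci}

\subsection{Distributions}

\begin{defn}
A \emph{distribution} is a nonzero saturated subsheaf $\sD\subset T_X$. Its \emph{canonical class} is given by $\sO_X(-K_\sD)\cong\det\sD$. The locus $\Sing\sD$ where $\sD$ is not a subbundle has codimension at least two. A holomorphic map from a curve to $X$ is \emph{tangent} to $\sD$ if it pulls back to zero every local $1$-form annihilating $\sD$.
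\end{defn}

\begin{lemma}\label{lem:quotient}
Let $\sD$ be a distribution which is regular or has a compact leaf, and let $\sF$ be the foliation it generates. There is an almost proper map $\phi\colon X\map Y$, the \emph{rational quotient} of $\sF$, with the following properties. We write $\sH$ for the foliation induced by $\phi$.
\begin{enumerate}
\item $Y$ is a projective manifold, and the closure $Z\subset Y\times X$ of the graph is flat over $Y$.
\item A general fiber $F$ is rationally connected and lies in a leaf of $\sD$. In particular, $F\cap\Sigma=\emptyset$.
\item A rational curve tangent to $\sF$ which meets a very general fiber is contained in it.
\item $\sF=\phi^{-1}\sG$ for a foliation $\sG$ on $Y$, and $K_\sF-K_\sH$ is pseudo-effective and trivial on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a chain we mean a connected curve whose components are rational and tangent to $\sF$. A limit of chains of bounded degree is a chain. Indeed, after semistable reduction, a relative $1$-form which vanishes on the general fibers vanishes on the smooth locus of the special one.

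By Campana's quotient theorem (\cite{Cam}, \cite[Theorem IV.4.16]{Kol}), there is for each $e$ an almost proper map whose general fibers are classes for the equivalence relation generated by chains of degree at most $e$. Moreover, two points of such a fiber are joined by a chain of bounded degree. The general fibers are smooth and connected, and they grow with $e$. Hence these maps agree birationally for $e\gg0$. This defines $\phi$ and gives (3). Taking for $Y$ a resolution of the closure of the family of general fibers in the Hilbert scheme, we get (1).

By specialization, any two points of any fiber $Z_y$ are joined by a chain. A chain meeting a compact leaf is contained in it. So, in both cases, some $Z_y$ avoids $\Sigma$, and then so does a general fiber $F$. Since $F$ is smooth and connected by chains lying in $F$, (2) follows.

The existence of $\sG$ is \cite[Lemma 6.7]{AD}. If $K_\sG$ were not pseudo-effective, there would be a rational curve tangent to $\sG$ through a very general point of $Y$, by \cite{BDPP} and \cite[Theorem 1.1]{CP}. By \cite{GHS}, it would lift to a rational curve contradicting (3). By (1), outside a subset of codimension two of $X$, the map $\phi$ is a morphism into the regular locus of $\sG$. There $d\phi$ gives a generic isomorphism $\sF/\sH\to\phi^*\sG$, which is an isomorphism along $F$. Taking determinants proves (4).
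\end{proof}

\subsection{Base loci}

We refer to \cite{ELMNP1} for augmented base loci. Recall that $\Bp(M')\subset\Bp(M)$ if $M'$ is close to $M$, or if $M'-M$ is ample. If $L$ is a big $\bQ$-divisor, then $|mL|$ embeds $X\setminus\Bp(L)$ for $m$ sufficiently large and divisible.

\begin{notation}\label{not:moving}
Let $L$ be a big $\bQ$-divisor. Let $\gamma\colon B\to X$ be a nonconstant morphism from a smooth projective curve, with $\gamma(B)\not\subset\Bp(L)$. We write $L\cdot B=\deg\gamma^*L$. For $m$ sufficiently divisible, let $\Delta(mL)$ be the fixed divisor of the linear system $\gamma^*|mL|$. Set
$$\Delta_\infty(L)=\inf_m\tfrac1m\Delta(mL)=\lim_m\tfrac1{m!}\Delta(m!L),\qquad
\langle L\cdot B\rangle=L\cdot B-\deg\Delta_\infty(L)\ge0.$$
\end{notation}

\begin{lemma}\label{lem:ELMNP}
Let $M$ be a big class, and let $T$ be an irreducible component of $\Bp(M)$ of dimension $v\ge1$. Let $L_i$ be $\bQ$-divisors whose classes tend to $M$, with $T\not\subset\Bp(L_i)$. Then there is no $\eps>0$ such that $\langle L_i\cdot B\rangle\ge\eps H\cdot B$ for all $i$ and all curves $B\to T$ through a very general point of $T$.
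\end{lemma}

\begin{proof}
Suppose that $\eps$ exists, and let $L=L_i$. Let $mP_m$ be the moving part of the restriction of $|mL|$ to a resolution of $T$ on which this part is free. By \cite[Theorem 2.13]{ELMNP2}, the restricted volume $\vol_{X|T}(L)>0$ is the supremum of the numbers $P_m^v$.

Fix $m$ large and divisible, and let $B$ be the intersection of $v-1$ very general members of $|mP_m|$. If $m$ divides $m'$, then on a common model $P_m$ and $P_{m'}$ are nef and $P_{m'}-P_m$ is effective. Thus $P_{m'}\cdot P_m^{v-1}\le P_{m'}^v$, which gives $\langle L\cdot B\rangle\le m^{v-1}\vol_{X|T}(L)$. By the Khovanskii--Teissier inequality,
$$\vol_{X|T}(L)\ge\eps\,H\cdot P_m^{v-1}\ge\eps\,(H^v\cdot T)^{1/v}(P_m^v)^{(v-1)/v}.$$
Taking the supremum over $m$, we get $\vol_{X|T}(L_i)\ge\eps^vH^v\cdot T$ for all $i$. But $\vol_{X|T}(L_i)\to0$ by \cite[Theorem 5.7]{ELMNP2}, because $T$ is a component of $\Bp(M)$.
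\end{proof}

\section{Jets tangent to a distribution}

\begin{say}[Jets on a cone]\label{say:jets}
Let $\sD$ be a distribution of rank $r$, and set $X^\circ=X\setminus\Sing\sD$. Let $L_0$ be a divisor, and let $\widehat X\to X$ be the complement of the zero section in the total space of $\sO_X(-L_0)$. Sections of $iL_0$ are functions on $\widehat X$. Fix $k\ge1$, and set
$$N=(r+1)k,\qquad S_k=1+\tfrac12+\dots+\tfrac1k.$$
Consider the germs $z\colon(\bC,0)\to\widehat X$ whose projections lie in $X^\circ$ and are tangent to $\sD$. Let $J_k\to X^\circ$ be the space of their $k$-jets, modulo multiplication by constants.

Locally on $X^\circ$, choose a fiber coordinate $x_0$ on $\widehat X$, and \'etale coordinates $x_1,\dots,x_n$ such that $dx_1,\dots,dx_r$ is a frame of $\sD^*$. Normalize $x_0(z(0))=1$. Tangency is a system of differential equations $x_l'=\sum_{i=1}^ra_{li}(x)x_i'$ for $l>r$. So the coefficients $x_{i,j}$ of $t^j$ in $x_i(z(t))$, for $0\le i\le r$ and $1\le j\le k$, identify the fibers of $J_k$ with $\bC^N$. No integrability is needed for this.

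Rescaling $t$ gives $x_{i,j}$ the weight $j$. Thus $J_k=\Spec\sR$ for a sheaf of weighted polynomial algebras $\sR=\bigoplus_w\sR_w$ on $X^\circ$. For $s\in H^0(X,iL_0)$ and $0\le j\le k$, the coefficient of $t^j$ in $s(z(t))$ is a section
$$s_j\in H^0\big(X^\circ,\sR_j(iL_0)\big).$$
Over an open set embedded by $|L_0|$, the $s_j$ with $s\in H^0(X,L_0)$ generate $\sR$.
\end{say}

The next computation is that of Green and Griffiths.

\begin{lemma}\label{lem:det}
We have $\det\sR_w\cong\sO_{X^\circ}(\delta_wK_\sD)$ with $\delta_w\ge0$. As $w\to\infty$ through multiples of $k!$, the ratio $\delta_w/(w\rk\sR_w)$ tends to $S_k/N$.
\end{lemma}

\begin{proof}
The inverse image of $\sD$ in $T_{\widehat X}$ descends to an extension $\sE$ of $\sD$ by $\sO_{X^\circ}$. Under a change of coordinates, $(x_{i,j})_i$ transforms like a frame of $\sE^*$, up to polynomials in variables of smaller weight. Hence $\sR_w$ has a filtration with graded pieces $\bigotimes_j\Sym^{m_j}\sE^*$, where $\sum jm_j=w$. Therefore $(r+1)\delta_w$ is the sum of the degrees of the monomials of weight $w$.

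The exponents of these monomials, divided by $w$, equidistribute in the simplex $\{y\in\bR_{\ge0}^N : \sum jy_{i,j}=1\}$. Its barycenter is given by $y_{i,j}=1/(jN)$. So the average degree is asymptotic to $(r+1)wS_k/N$.
\end{proof}

\begin{defn}
Let $E$ be an effective $\bQ$-divisor, and let $x\in X^\circ$. We denote by $\ord^\sD_x(E)$ the minimum of the orders of $E$ along the arcs $(\bC,0)\to(X,x)$ tangent to $\sD$. It may be infinite.
\end{defn}

The following lemma is where the hypothesis on $\Lie(\sD)$ is essential.

\begin{lemma}\label{lem:order}
Given $E$, there is an integer $q\ge1$ such that $\ord_x^\sD(E)\le q$ for every $x\in X\setminus\Sigma$ whose leaf is not contained in the support of $E$.
\end{lemma}

\begin{proof}
We may assume that $E$ is integral, with local equation $s$. By \ref{say:jets}, the sets $\{x:\ord_x^\sD(E)>q\}$ are Zariski closed in $X\setminus\Sigma$. They decrease, so they stabilize. It remains to see that if $s$ vanishes on all tangent arcs at $x$, then it vanishes on the leaf of $x$.

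Let $\xi_1,\dots,\xi_r$ be a frame of $\sD$ near $x$. For $u\in L^1([0,1],\bC^r)$ of small norm, let $x_u$ be the endpoint of the solution of $z'=\sum u_i\xi_i(z)$ with $z(0)=x$. If $u$ is polynomial, the solution is analytic, and $s(x_u)=0$. By continuity, $s(x_u)=0$ for all small $u$. By the Chow--Rashevskii theorem, the points $x_u$ fill a neighborhood of $x$ in its leaf.
\end{proof}

\begin{say}[Heights and cuts]\label{say:height}
Let $B$ be a smooth projective curve. Let $\sA=\bigoplus\sA_w\neq\sA_0$ be a finitely generated graded sheaf of domains with $\sA_0=\sO_B$. Set $V=\Proj\sA$, $\widehat V=\Spec\sA$ and $v=\dim V$. Let $\xi$ be the tautological $\bQ$-Cartier class, which is ample over $B$, and let $\Phi$ be the class of a fiber. The \emph{height} of $V$ is
$$h(V)=\frac{\xi^v}{\xi^{v-1}\cdot\Phi}.$$
By asymptotic Riemann--Roch, for $w$ sufficiently divisible,
\begin{equation}\label{eq:HS}
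\lim_{w\to\infty}\frac{\deg\sA_w}{w\rk\sA_w}=\frac{h(V)}v.
\end{equation}
Every subvariety of $V$ dominating $B$ is of the same form, so it has a height too.

A \emph{cut} of $V$ is a nonzero global section of $\overline\sA_j\otimes\sM$, where $\overline\sA$ is the normalization of $\sA$, $j\ge1$, and $\sM$ is a line bundle on $B$. Its \emph{cost} is $(\deg\sM)/j$.
\end{say}

\begin{lemma}\label{lem:cut}
Suppose that $V$ has a cut of cost $\tau$. If $v=1$, then $h(V)+\tau\ge0$. If $v\ge2$, there is a subvariety $V'\subset V$ of codimension one, dominating $B$, with $h(V')\le h(V)+\tau$.
\end{lemma}

\begin{proof}
A power of the cut is a section of a line bundle on the normalization of $V$. So $\xi+\tau\Phi$ is represented by an effective $\bQ$-cycle, which settles the case $v=1$. For $v\ge2$, let $\sum n_iV_i$ be the part of this cycle dominating $B$, and set $d_i=\xi^{v-2}\cdot\Phi\cdot V_i>0$. Then $\sum n_id_i=\xi^{v-1}\cdot\Phi$. Since $\xi$ is ample on the other components, $\sum n_id_ih(V_i)\le\xi^v+\tau\,\xi^{v-1}\cdot\Phi$. One of the $V_i$ is therefore as required.
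\end{proof}

\section{The anti-canonical divisor and degrees of curves}

In the next statement, the curve may meet $\Sing\sD$ and may be contained in $E$.

\begin{prop}\label{prop:key}
Let $\sD$ be a distribution, let $L$ be a big $\bQ$-divisor, and let $c>0$. Let $\gamma\colon B\to X$ be a curve not contained in $\Sing\sD\cup\Bp(L)$. Assume the following.
\begin{enumerate}
\item[$(*)$] For very general $b\in B$, every nonconstant $g\colon\bP^1\to X$ tangent to $\sD$ with $g(0)=\gamma(b)$ avoids $\Bp(L)$ and satisfies $h^0\big(\bP^1,g^*T_X(-1)\big)\le c\deg g^*L$.
\end{enumerate}
Then:
\begin{enumerate}
\item If $L$ is ample, then $(K_\sD+2cL)\cdot B\ge0$.
\item Suppose that $-K_\sD$ is nef. Write $L=A+E$ with $\bQ$-divisors $A$ ample and $E$ effective. Let $q\ge1$ be an integer with $\ord^\sD_{\gamma(b)}(E)\le q$ for general $b$. Then $A\cdot B\le(1+2cq)\langle L\cdot B\rangle$.
\end{enumerate}
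\end{prop}

\begin{proof}
We bound the height of a space of jets over $B$ from above, and then from below by cutting it.

\medskip\noindent\textbf{Step 1}.
Choose $m$ such that $L_0=mL$ is integral and $|L_0|$ embeds $X^*=X\setminus\Bp(L)$. In case (2), we also require $mA$ to be very ample and $mE$ to be integral. Let $\eps>0$. Choose an integer $a\ge1$ and a $\bQ$-divisor $\Delta$ on $B$ with
$$0\le\Delta\le\Delta_\infty(L_0)\le\tfrac1a\Delta(aL_0),\qquad
\deg\big(\tfrac1a\Delta(aL_0)-\Delta\big)\le\eps H\cdot B.$$
In case (1), $\Delta=0$ and we take $a=1$. All our inequalities are homogeneous under finite covers of $B$, so we may assume that $\Delta$ is integral. Set $\sL=\gamma^*\sO_X(L_0)\otimes\sO_B(-\Delta)$ and $\ell=\deg\sL$. Then
\begin{equation}\label{eq:ell}
0\le\ell\le m\langle L\cdot B\rangle+\eps H\cdot B.
\end{equation}
Sections of $iL_0$ pull back to sections of $\sL^{\otimes i}$. For $i=a$, their fixed divisor is $\Delta'=\Delta(aL_0)-a\Delta$.

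The part of $\widehat X$ over $X^*\cap X^\circ$ is a locally closed subvariety of the vector space $H^0(X,L_0)^*$. Choose $d\ge a$ with two properties. First, the closure of this subvariety is defined by polynomials of degree at most $d$. Second, on this subvariety, the inverse image of $\sD$ is the common kernel of $1$-forms with polynomial coefficients of degree less than $d$. None of these choices depends on $k$.

\medskip\noindent\textbf{Step 2}.
Fix $k$, and use the notation of \ref{say:jets}. For $s\in H^0(X,iL_0)$, the coefficient $s_j$ maps $\sL^{\otimes-i}$ to the generic fiber of $\gamma^*\sR_j$. Let $\sA$ be the $\sO_B$-algebra generated by the images of these maps, for $i\in\{1,a\}$ and $1\le j\le k$. It agrees with $\gamma^*\sR$ on a dense open subset of $B$. The variety $P=\Proj\sA$ has dimension $N$. We claim that
\begin{equation}\label{eq:upper}
h(P)\le S_k\,K_\sD\cdot B.
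\end{equation}

First we show that if $\delta\ge0$, $i\ge1$ and $\sigma\in H^0(X,\delta K_\sD+iL_0)$, then $\gamma^*\sigma$ vanishes on $i\Delta$. We may assume that we are in case (2) and that $\gamma^*\sigma\neq0$. Since $-K_\sD$ is nef, there is an ample divisor $H_1$ such that $H_1-lK_\sD$ is free for all $l\ge0$. Since $\gamma(B)\not\subset\Bp(L)$, some $i_1L_0-H_1$ has a section $\sigma_1$ with $\gamma^*\sigma_1\neq0$. Multiplying $\sigma^l\sigma_1$ by the sections of $H_1-l\delta K_\sD$, we find
$$(li+i_1)\Delta_\infty(L_0)\le l\,\textup{div}(\gamma^*\sigma)+\textup{div}(\gamma^*\sigma_1).$$
Letting $l\to\infty$ gives the assertion.

Now $\det\sA_w$ is generated by wedge products of monomials in the $s_j$. By Lemma \ref{lem:det}, such a product is a section of some $\delta_wK_\sD+iL_0$ over $X^\circ$. It extends to $X$, because $\Sing\sD$ has codimension at least two. By the previous paragraph, it maps $\sL^{\otimes-i}$ into $\gamma^*\sO_X(\delta_wK_\sD)$. Hence $\deg\sA_w\le\delta_wK_\sD\cdot B$, and \eqref{eq:upper} follows from Lemma \ref{lem:det} and \eqref{eq:HS}.

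\medskip\noindent\textbf{Step 3}.
We show that every subvariety $V\subset P$ of dimension $v$ dominating $B$ has a cut of cost at most
\begin{equation}\label{eq:cost}
\frac{d\ell}k+\frac2v\Big(\frac{c\ell}m+\eps H\cdot B\Big).
\end{equation}
Write the generic point of $\widehat V$ as a polynomial $z(t)=z_0+z_1t+\dots+z_kt^k$ with values in $H^0(X,L_0)^*$. If $j\ge1$ and $z_j\ne0$, a coordinate of $z_j$ is a cut of cost $\ell/j$. So we may assume that $\deg z<k/d$.

Substitute $z(t)$ in the polynomials and the $1$-forms of Step 1. The results have degree less than $k$ in $t$ and vanish modulo $t^k$, so they are zero. Thus, at a very general point of $\widehat V$, lying over $b\in B$, the polynomial $z(t)$ lifts a morphism $g\colon\bP^1\to X$ tangent to $\sD$ with $g(0)=\gamma(b)$. This morphism may be constant. By $(*)$, its image lies in $X^*$.

Write $z(t)=\lambda(t)y(t)$, where $\lambda$ is the greatest common divisor of the coordinates of $z$, normalized by $\lambda(0)=1$. Then $y\colon\bC\to\widehat X$ lifts $g$, and $\deg y=m\deg g^*L$. The jet is determined by $\lambda$ and $g$, and the fiber $\widehat V_b$ has dimension $v$. So $(*)$ gives
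$$v\le\deg\lambda+c\deg g^*L.$$
If $\deg\lambda<v/2$, then $\deg z>mv/(2c)$. The leading coefficient of $z$ then provides a cut of cost at most $2c\ell/(mv)$.

Suppose that $j=\deg\lambda\ge v/2$. The leading coefficient $\lambda_j$ is a rational function of weight $j$ on $\widehat V$. For $s\in H^0(X,aL_0)$, the function $s(y(t))$ is a polynomial of degree at most $a\deg y$. Since $a\deg z\le k$, we have an identity of polynomials
$$\textstyle\sum_{i=0}^ks_it^i=\lambda(t)^a\,s(y(t)).$$
Trivialize $\sL$ locally on $B$, so that the $s_i$ become regular functions on $\widehat V$. Let $\val$ be the valuation of a prime divisor on the normalization of $\widehat V$, extended to polynomials by taking the minimum over the coefficients. The constant term of $s(y(t))$ is $s_0$. By Gauss's lemma,
$$0\le a\val(\lambda)+\val(s(y))\le a\val(\lambda_j)+\val(s_0).$$
Hence $s_0\lambda_j^a$ is regular on the normalization. The functions $s_0$ generate $\sO_B(-\Delta')$. So $\lambda_j^a$ is a cut, of cost $(\deg\Delta')/(aj)\le2\eps H\cdot B/v$. This proves \eqref{eq:cost}.

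\medskip\noindent\textbf{Step 4}.
Assume that we are in case (2), that $mA\cdot B>\ell$, and that $k=mq\kappa$ for an integer $\kappa$. We show that every subvariety $V\subset P$ of codimension $i<\kappa$ dominating $B$ has a cut of cost at most
\begin{equation}\label{eq:gain}
-\frac{mA\cdot B-\ell}{mq(i+1)}.
\end{equation}
Let $\sigma$ be the section defining $mE$, and let $b\in B$ be general. Choose a tangent arc at $\gamma(b)$ along which $\sigma$ has order at most $mq$, and lift it to an arc $\zeta$ in $\widehat X$. Consider the morphism $\bC^{i+1}\to\widehat P_b\cong\bC^N$ sending $(u_1,\dots,u_{i+1})$ to the jet of
$$\zeta(u_1t+\dots+u_{i+1}t^{i+1}).$$
It maps $0$ to $0$. The cone $\widehat V_b$ contains $0$ and has codimension $i$, so its inverse image has positive dimension. Therefore $\widehat V_b$ contains a jet along which $\sigma$ has order at most $mq(i+1)\le k$. The order $j$ of $\sigma$ along a general jet of $\widehat V$ satisfies the same bound.

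For $u\in H^0(X,mA)$, the coefficient $(\sigma u)_j$ vanishes on $\widehat V_b$ if and only if $u(\gamma(b))=0$. Write $V=\Proj\sA'$. Since $\sA'_j$ is torsion-free, the map
$$H^0(X,mA)\otimes\sO_B\to\sA'_j\otimes\sL,\qquad u\mapsto(\sigma u)_j,$$
factors through a nonzero map $\gamma^*\sO_X(mA)\to\sA'_j\otimes\sL$. As $mA\cdot B>\ell$, we must have $j\geq1$. We obtain a cut of cost $-(mA\cdot B-\ell)/j$, proving \eqref{eq:gain}.

\medskip\noindent\textbf{Step 5}.
Apply Lemma \ref{lem:cut} $N$ times, starting from $P$ and using the cuts of Step 3. With \eqref{eq:upper}, we get
\begin{equation}\label{eq:total}
0\le S_k\,K_\sD\cdot B+(r+1)d\ell+2S_N\Big(\frac{c\ell}m+\eps H\cdot B\Big).
\end{equation}
Divide by $\log k$, let $k\to\infty$, and then let $\eps\to0$. This proves (1).

In the situation of Step 4, use the cuts \eqref{eq:gain} for the first $\kappa$ steps instead. This replaces the left-hand side of \eqref{eq:total} with $S_\kappa(A\cdot B-\ell/m)/q$. Divide by $\log\kappa$ and let $\kappa\to\infty$. Since $K_\sD\cdot B\le0$, we obtain
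$$A\cdot B-\frac\ell m\le2q\Big(\frac{c\ell}m+\eps H\cdot B\Big).$$
This holds trivially if $mA\cdot B\le\ell$. Using \eqref{eq:ell} and letting $\eps\to0$ proves (2).
\end{proof}

\section{Distributions with nef anti-canonical bundle}

\begin{notation}\label{not:setup}
From now on, $\sD$ and $\sF$ are as in Theorem \ref{thm:main}, and we use the notation of Lemma \ref{lem:quotient}. Set $p=\dim F$. A class is called \emph{$\phi$-ample} if it is ample on a general fiber. Such classes form an open convex cone. If $Y$ is a point, then $\sF=T_X$, $X$ is rationally connected, and Theorems \ref{thm:main} and \ref{thm:base} are clear. So we assume that $\dim Y\ge1$.
\end{notation}

\begin{say}\label{say:star}
Since $\Omega^1_X(H)$ is globally generated, every $g\colon\bP^1\to X$ satisfies $h^0(g^*T_X(-1))\le n\deg g^*H$. Suppose that $\Bp(L)$ is disjoint from a general fiber, and that $L-\eta H$ is $\phi$-ample for some $\eta>0$. By Lemma \ref{lem:quotient}(3), condition $(*)$ then holds with $c=n/\eta$, for every distribution contained in $\sF$ and every curve meeting a very general fiber.
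\end{say}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Suppose that $\Bp(M)$ meets a general fiber. This is a closed condition on $M$, and it fails for $M+tH$ with $t\gg0$. Replace $M$ with $M+tH$ for the largest $t\ge0$ for which it holds. Then $\Bp(M)$ has a component $T$ dominating $Y$, while $\Bp(L)$ is disjoint from a general fiber whenever $L-M$ is ample.

Choose an effective $\bQ$-divisor $E$ and $\eta>0$ such that $M-E-\eta H$ is ample and $M-\eta H$ is $\phi$-ample. A general fiber lies in a leaf and is not contained in $E$. By Lemma \ref{lem:order}, there is $q$ such that $\ord_x^\sD(E)\le q$ at every point $x$ of a general fiber.

Take $\bQ$-divisors $L_i$ tending to $M$ with $L_i-M$ ample. By \ref{say:star} and Proposition \ref{prop:key}(2), applied to $L_i=(L_i-E)+E$, every curve $B$ meeting a very general fiber satisfies
$$\eta\,H\cdot B\le(1+2nq/\eta)\langle L_i\cdot B\rangle.$$
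The constants do not depend on $i$. This contradicts Lemma \ref{lem:ELMNP}.
\end{proof}

\begin{cor}\label{cor:curves}
There is a countable union of proper subvarieties of $Y$ with the following property. If a curve $B$ meets a fiber over its complement, then $M\cdot B\ge0$ for every pseudo-effective $\phi$-ample class $M$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:base} to the countably many rational big $\phi$-ample classes, and pass to the limit.
\end{proof}

A class in $\textup{N}_1(X)_\bR$ is \emph{movable} if it is nonnegative on effective divisors. For such classes, maximally destabilizing subsheaves exist, and reflexive tensor products of semistable sheaves are semistable (see \cite{GKP}, in particular Theorem 4.2).

\begin{defn}
A nonzero movable class $\alpha$ is \emph{supporting} if $M\cdot\alpha=0$ for some pseudo-effective $\phi$-ample class $M$.
\end{defn}

\begin{lemma}\label{lem:criterion}
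A $\phi$-ample class $M$ which is nonnegative on all supporting classes is pseudo-effective.
\end{lemma}

\begin{proof}
Otherwise $M+tH$ lies on the boundary of the pseudo-effective cone for some $t>0$. There is then a nonzero movable class $\alpha$ with $(M+tH)\cdot\alpha=0$. It is supporting, and $M\cdot\alpha<0$.
\end{proof}

\begin{prop}\label{prop:semistable}
We have $K_\sF\equiv K_\sH$. For every supporting class $\alpha$, we have $K_\sD\cdot\alpha=K_\sH\cdot\alpha=0$, and the sheaves $\sF$ and $\sH$ are $\alpha$-semistable (or zero).
\end{prop}

\begin{proof}
Let $\alpha$ be supporting. Choose $M$ pseudo-effective and $\eta>0$ such that $M\cdot\alpha=0$ and $M-\eta H$ is $\phi$-ample. Set $c=n/\eta$.

We first show that $K_\sE\cdot\alpha\ge0$ for every distribution $\sE\subset\sF$. Let $L$ be a $\bQ$-divisor with $L-M$ ample. By Theorem \ref{thm:base}, $\Bp(L)$ is disjoint from a general fiber. Resolve the base locus of a multiple of $L-\eps H$, for small $\eps>0$. We get a projective manifold $X'\to X$, isomorphic to $X$ near a general fiber, on which $L$ pulls back to the sum of an ample $\bQ$-divisor $L'$ and an effective one disjoint from a general fiber. Let $\sE'$ be the distribution induced by $\sE$ on $X'$. By \ref{say:star} and Proposition \ref{prop:key}(1), $K_{\sE'}+2cL'$ is nonnegative on all curves through a very general point. So it is pseudo-effective by \cite{BDPP}. Pushing forward and letting $L\to M$, we see that $K_\sE+2cM$ is pseudo-effective. Hence $K_\sE\cdot\alpha\ge0$.

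Thus $\mu_\alpha^{\max}(\sF)\le0$. Since $-K_\sD$ is nef, it follows that $K_\sD\cdot\alpha=0$. So the maximally destabilizing subsheaf $\sF_0$ of $\sF$ has slope zero and contains $\sD$. The bracket induces an $\sO_X$-linear map $\sF_0\otimes\sF_0\to\sF/\sF_0$. It vanishes, because the source is semistable of slope zero modulo torsion, while nonzero subsheaves of the target have negative slope. Therefore $\sF_0$ is a foliation containing $\sD$, and $\sF_0=\sF$.

We now have $K_\sF\cdot\alpha=0$ and $K_\sH\cdot\alpha\ge0$. By Lemma \ref{lem:quotient}(4), $G=K_\sF-K_\sH$ is pseudo-effective. Hence $K_\sH\cdot\alpha=G\cdot\alpha=0$, and $\sH$ is semistable. Finally, $G$ is trivial on $F$. By Lemma \ref{lem:criterion}, $H-tG$ is pseudo-effective for all $t>0$. So $-G$ is pseudo-effective as well, and $G\equiv0$.
\end{proof}

\section{Direct images}

\begin{notation}
Let $C\to Y$ be a nonconstant morphism from a smooth projective curve whose image contains a very general point. Set $W=Z\times_YC\subset C\times X$. This is a variety of dimension $p+1$, flat over $C$. Let $\Phi$ be the class of a fiber. We use the same letter for a divisor on $X$ and its pull-backs. For $A$ ample on $X$, set
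$$e(A)=\frac{A^{p+1}\cdot W}{(p+1)A^p\cdot F},$$
so that $(A-e(A)\Phi)^{p+1}=0$ on $W$.
\end{notation}

\begin{lemma}\label{lem:nef}
Let $A$ be an ample divisor, and let $K$ be an integral linear combination of $K_\sD$ and $K_\sH$ with $A+K$ ample. Then $e(A+K)=e(A)$, and $A+K-e(A)\Phi$ is nef on $W$.
\end{lemma}

\begin{proof}
For $m\gg0$, the direct image $\sV_m$ of $\sO_Z(mA)$ on $Y$ is locally free, globally generated, and compatible with base change. Set $\Theta_m=c_1(\sV_m)/(m\rk\sV_m)$. By asymptotic Riemann--Roch, $\Theta_m\cdot C\to e(A)$.

Outside a subset of codimension two of $X$, $\phi$ is a morphism and $\sH$ is a subbundle. There, Taylor expansion along the leaves of $\sH$ is linear over the functions on $Y$. The order of vanishing therefore defines a finite filtration of $\phi^*\sV_m$, whose graded pieces inject into the sheaves $\Sym^i\sH^*\otimes\sO_X(mA)$. For a supporting class $\alpha$, these sheaves are semistable of slope $mA\cdot\alpha$ by Proposition \ref{prop:semistable}. Hence $\phi^*\Theta_m\cdot\alpha\le A\cdot\alpha$. As $K\cdot\alpha=0$, Lemma \ref{lem:criterion} shows that $A+K-\phi^*\Theta_m$ is pseudo-effective.

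Let $B\subset W$ be a curve dominating $C$. By Corollary \ref{cor:curves}, and because $\det\sV_m$ is globally generated,
$$(A+K)\cdot B\ge\phi^*\Theta_m\cdot B\ge(\Theta_m\cdot C)(\Phi\cdot B).$$
Letting $m\to\infty$, we conclude that $A+K-e(A)\Phi$ is nef. Its top self-intersection is thus nonnegative, which means that $e(A+K)\ge e(A)$. The opposite inequality follows by exchanging $A$ and $A+K$.
\end{proof}

\begin{lemma}\label{lem:direct}
Let $\overline W$ be the normalization of $W$, and suppose that $g\colon\overline W\to C$ has reduced fibers. Let $A$ be a very ample divisor on $X$ with $A-K_\sH$ ample. Then $g_*\sO_{\overline W}(A)$ is semistable of slope $e(A)$.
\end{lemma}

\begin{proof}
Write $e=e(A)$ and $\sV=g_*\sO_{\overline W}(A)$. Let $\sW\subset\sV$ be semistable of slope $\mu$. The bundle $\Sym^a\sW$ is semistable, so it remains globally generated after twisting by a line bundle of degree $-a\mu+O(1)$. Hence $aA-(a\mu+O(1))\Phi$ is the class of an effective divisor on $\overline W$. The class $A-e\Phi$ is nef by Lemma \ref{lem:nef}. Intersecting with $(A-e\Phi)^p$ and letting $a\to\infty$ gives $\mu\le e$. Thus $\mu^{\max}(\sV)\le e$.

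The foliation $\sH$ is defined by a section of $\wedge^pT_X\otimes\sO_X(K_\sH)$. The fibers of $g$ are reduced and finite over $X$. So, outside a subset of codimension two of $\overline W$, the map $g$ is smooth and $\wedge^pT_{\overline W/C}$ is a subbundle of the pull-back of $\wedge^pT_X$. Our section takes its values in this subbundle, since it does so generically. We obtain a map $\omega_{\overline W/C}\to\sO_{\overline W}(K_\sH)$ which is an isomorphism along a general fiber.

Let $\tilde g\colon\widetilde W\to C$ be a resolution of $\overline W$ leaving the general fibers unchanged. We get a generic isomorphism
$$\sV'=\tilde g_*\,\omega_{\widetilde W/C}(A-K_\sH)\longrightarrow\sV.$$
It remains to show that $\mu^{\min}(\sV')\ge e'$ for every rational $e'<e$. After a finite base change branched only at points over which $\tilde g$ is smooth, we may assume that $e'$ is an integer. By Lemma \ref{lem:nef}, $A-K_\sH-e'\Phi$ is ample on $W$, hence semiample on $\widetilde W$. Fujita's theorem \cite{Fuj}, applied to a cyclic cover, says that $\tilde g_*(\omega_{\widetilde W/C}\otimes\sM)$ is nef for every semiample line bundle $\sM$. This gives the required inequality.
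\end{proof}

We will use two facts about vector bundles on a projective manifold. A bundle with $c_1=0$ which is nef on all curves through a very general point is numerically flat \cite[Theorem 1.8]{HP}. Numerically flat bundles carry canonical flat connections, compatible with tensor products, for which all morphisms between them are flat (\cite[Section 3]{Sim}; see also \cite[Section 3]{Ou}).

\begin{prop}\label{prop:flat}
Let $Y'\to Y$ be a generically finite surjection of projective manifolds. Let $Z'\to Y'\times X$ be a finite morphism such that $\psi\colon Z'\to Y'$ is flat with reduced fibers and agrees with $Z\times_YY'$ over a dense open subset. Then $\psi$ is locally constant.

Moreover, for every ample divisor $A$ on $X$, there is a line bundle $\sM$ on $Z'$, equal to a positive multiple of $A$ up to a pull-back from $Y'$, such that $\psi_*\sM^{\otimes m}$ is numerically flat for all $m\ge1$.
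\end{prop}

\begin{proof}
Replace $A$ with a multiple, so that $A$ is very ample, $A-K_\sH$ is ample, and all $\psi_*\sO_{Z'}(mA)$ with $m\ge1$ are locally free and compatible with base change. Let $\rho$ be the rank of $\sV=\psi_*\sO_{Z'}(A)$, and set $\sM=\sO_{Z'}(\rho A)\otimes\psi^*\det\sV^*$.

Let $C\to Y'$ be a curve through a very general point. The family $Z'\times_{Y'}C$ is flat, with reduced fibers and smooth general fiber. So it is normal, and it equals $\overline W$. By Lemma \ref{lem:direct}, the restriction of $\psi_*\sM^{\otimes m}$ to $C$ is semistable of slope $e(m\rho A)-m\rho\,e(A)=0$. Such curves span $\textup{N}_1(Y')_\bR$. Hence $\psi_*\sM^{\otimes m}$ has $c_1=0$ and is numerically flat.

The multiplication maps of $\bigoplus_m\psi_*\sM^{\otimes m}$ are then flat. So this sheaf of algebras comes from an action of $\pi_1(Y')$ on a fixed graded algebra. Its $\Proj$ is $Z'$, because $\sM$ is $\psi$-ample.
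\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep Notation \ref{not:setup}.

\medskip\noindent\textbf{Step 1}.
We show that $\sH$ is regular. By \cite[Theorem 0.4]{AK}, reduced schemes finite over $X$, with given numerical invariants, form a proper stack with finite stabilizers. Such a stack admits a finite cover by a scheme. The general fibers of $\phi$ define a rational map from $Y$ to it. Hence there is a family $\psi\colon Z'\to Y'$ as in Proposition \ref{prop:flat}.

This family is locally constant. So $Z'$ is smooth, and there is a projection $T_{Z'}\to T_{Z'/Y'}$. Compose it with the differential of the generically finite morphism $\beta\colon Z'\to X$ to get a section of $\Omega^1_{Z'}\otimes\beta^*T_X$. Apply the trace map $\beta_*\Omega^1_{Z'}\to\Omega^1_X$, and divide by $\deg\beta$. The result is an endomorphism of $T_X$. At a general point, it is an average of projections onto $\sH$, hence itself a projection onto $\sH$. It is therefore idempotent, and $\sH$ is a direct summand of $T_X$.

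\medskip\noindent\textbf{Step 2}.
A regular foliation on a projective manifold with a compact rationally connected leaf is induced by a smooth morphism \cite[Corollary 2.11]{Hor}. So we may take for $\phi$ a smooth morphism $f\colon X\to Y$ of projective manifolds, with $Z=X$. Proposition \ref{prop:flat} with $Y'=Y$ shows that $f$ is locally constant. We have $\sF=f^{-1}\sG$ by Lemma \ref{lem:quotient}, and $f^*K_\sG\sim K_\sF-K_\sH\equiv0$ by Proposition \ref{prop:semistable}. This proves (1) and (2).

\medskip\noindent\textbf{Step 3}.
For $A$ ample on $X$, set
$$M(A)=A-\frac{f^*f_*(A^{p+1})}{(p+1)A^p\cdot F}.$$
By Lemma \ref{lem:direct}, a positive multiple of $M(A)$ is the class of the line bundle $\sM$ constructed in Proposition \ref{prop:flat}. For $m\gg0$, $\sM^{\otimes m}$ is a quotient of the nef bundle $f^*f_*\sM^{\otimes m}$, so $M(A)$ is nef. The Chern classes of $f_*\sM^{\otimes m}$ vanish. By the Grothendieck--Riemann--Roch theorem, $f_*\big(M(A)^i\big)\equiv0$ for $i>p$.

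Set $L=-K_\sD$ and $M=M(H)$. By Lemma \ref{lem:nef}, $M(H+L)=M+L$. Let $\Theta$ be the pull-back of an ample divisor on $Y$ such that $M+\Theta$ is ample. Let $l$ be an integer with $\nu(L_{|F})<l\le n$. We claim that all the numbers $L^l\cdot M^j\cdot\Theta^{n-l-j}$ vanish.
\begin{itemize}
\item If $l+j>p$, this follows from $(M+L)^{l+j}\cdot\Theta^{n-l-j}=0$, since all the classes are nef.
\item If $l+j=p$, the number is a multiple of $L^l\cdot M^j\cdot F=0$.
\item If $l+j<p$, the exponent of $\Theta$ exceeds $\dim Y$.
\end{itemize}
Hence $L^l\cdot(M+\Theta)^{n-l}=0$, and $\nu(L)\le\nu(L_{|F})$. The opposite inequality holds for every nef divisor. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nu}]
By Theorem \ref{thm:main}, $\kappa(X,-K_\sD)\le\nu(-K_\sD)\le\dim F=\rk\sF-\rk\sG$. If $\nu(-K_\sD)=\rk\sF$, then $\sG=0$ and $\sF=T_{X/Y}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CH}]
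A bracket generating subbundle is a regular distribution with $\sF=T_X$. So $\sG=T_Y$ in Theorem \ref{thm:main}, and $K_Y\equiv0$. Since $F$ is simply connected, $\pi_1(X)\cong\pi_1(Y)$ and the universal cover of $X$ is $\widetilde Y\times F$. We conclude by the Beauville--Bogomolov decomposition \cite{Bea}.
\end{proof}

Theorem \ref{thm:main} says nothing about $F$ beyond rational connectedness, and we do not know the answer to the following.

\begin{question}
In the setting of Theorem \ref{thm:main}, is $-K_F$ pseudo-effective, or even nef?
\end{question}

\end{document}
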